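\documentclass[leqno, 12pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb,indentfirst}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\ab}{\mathrm{ab}}

\begin{document}

\title{Abelianizations of $L^1$ full groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Let $\Gamma$ be a finitely generated group acting by measure-preserving maps on a probability space, $G$ the $L^1$ full group of the action, and $D$ the closure of the commutator subgroup of $G$. We determine $G/D$ for all free actions of amenable groups that are not virtually cyclic. We also answer a question of Le Ma\^{\i}tre, which was open even for $\Z^2$: for ergodic actions, $G/D$ is topologically finitely generated whenever $\Gamma$ is virtually polycyclic, but it need not be when $\Gamma$ is $\Z\wr\Z$ or a free group.
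\end{abstract}

\section{Introduction}

Let $\Gamma$ be a finitely generated group acting by measure-preserving maps on a probability space $(X,\mu)$. The $L^1$ full group $G$ of the action consists of the transformations that move each point within its orbit by an integrable distance. Let $D$ be the closure of its commutator subgroup. Le Ma\^{\i}tre~\cite{LM1} introduced these groups as measurable analogues of topological full groups, and showed that $G/D\cong\Z$ for ergodic actions of $\Z$. Le Ma\^{\i}tre and Slutsky~\cite{LMS} then showed that $G/D\cong\R$ for free ergodic actions of $\R$. (For abelianizations of topological full groups see~\cite{Matui} and~\cite{Li}.) In~\cite{LM2} Le Ma\^{\i}tre proved that $D$ is topologically finitely generated precisely when the action has finite Rokhlin entropy. With a view to extending this to $G$, he asked whether $G/D$ is topologically finitely generated for every ergodic action, and pointed out that the answer was unknown even for $\Gamma=\Z^2$ \cite[Question~8.7]{LM2}. In this paper we show that the answer is yes for $\Z^2$, and indeed for all virtually polycyclic groups, but no in general, even among amenable groups.

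We shall study $G/D$ through an index map from $G$ to a Banach space $H$, the first reduced $L^1$ homology of the action. If $\Gamma$ is amenable, this map turns out to embed $G/D$ isometrically in $H$. If, in addition, the action is free and $\Gamma$ is not virtually cyclic, then it is onto. It then remains to compute $H$. For instance, we find that $G/D\cong\R^n$ for every free ergodic action of $\Z^n$ with $n\geq 2$, and for every free ergodic action of $\R^n$. The space $H$ is finite-dimensional for ergodic actions of virtually polycyclic groups, so for free actions of these groups Le Ma\^{\i}tre's entropy criterion does extend to $G$. On the other hand, the image of the index map spans an infinite-dimensional space for Bernoulli shifts of nonabelian free groups, and for a weakly mixing action of $\Z\wr\Z$.

Our main tool is a duality formula. For amenable $\Gamma$, the distance from $T\in G$ to the set of periodic elements of $G$ equals
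$$\max_c \int_X c(x,Tx)\,d\mu(x),$$
where $c$ ranges over the $1$-Lipschitz real cocycles of the orbit relation. We derive it from Kantorovich duality on finite sets. To prove that the index map is onto we round real flows to integral ones without changing their homology classes. Definable rounding of flows by means of finite cycles was developed by Marks and Unger~\cite{MU} and by Bowen, Kun, and Sabok~\cite{BKS}; we give a direct proof of the version needed here. The computations of $H$ adapt arguments from the cohomology of unitary representations~\cite{Guichardet, Shalom, CTV}.

\section{Full group basics}\label{basics}

Throughout, $(X,\mu)$ is a standard atomless probability space, all sets and maps are Borel, and null sets are ignored. Unless stated otherwise, $\Gamma$ is a group with a finite symmetric generating set $S$ and word length $|\cdot|$, acting on $X$ with infinite orbits and preserving $\mu$. We write $R$ for the orbit equivalence relation, and set $d(x,y)=\min\{|\gamma| : \gamma x=y\}$ for $(x,y)\in R$.

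\begin{definition}
The \emph{$L^1$ full group} $G$ of the action consists of the bijections $T$ of $X$ such that $(x,Tx)\in R$ for all $x$ and
$$\|T\|=\int_X d(x,Tx)\,d\mu(x)<\infty.$$
It carries the metric $d_1(T,U)=\int_X d(Tx,Ux)\,d\mu(x)=\|TU^{-1}\|$. We denote by $D$ the closure of the commutator subgroup of $G$. An element of $G$ is \emph{periodic} if all of its orbits are finite.
\end{definition}

Every $T\in G$ preserves $\mu$. For each $T$ we fix a partition $\{A_\gamma\}_{\gamma\in\Gamma}$ of $X$ such that $Tx=\gamma x$ and $d(x,Tx)=|\gamma|$ on $A_\gamma$, and call it the \emph{partition of $T$}. Thus $\|T\|=\sum_\gamma|\gamma|\mu(A_\gamma)$.

A topological group is \emph{topologically finitely generated} if it has a dense finitely generated subgroup. An ergodic action has \emph{finite Rokhlin entropy} if the translates of some countable partition of finite Shannon entropy generate the $\sigma$-algebra of $X$.

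\begin{theorem}[Le Ma\^{\i}tre~\cite{LM1, LM2}]\label{known}
The metric $d_1$ is complete and makes $G$ a Polish group, and $D$ is the closure of the subgroup generated by the involutions of $G$. If the action is ergodic, then $D$ is topologically simple, and $D$ is topologically finitely generated if and only if the action has finite Rokhlin entropy.
\end{theorem}

The next fact is also from~\cite{LM1}. We recall the argument, since we shall need it for actions of $\R^n$ as well.

\begin{lemma}\label{periodic}
Every periodic element $P\in G$ belongs to $D$.
\end{lemma}

\begin{proof}
Let $P_n$ agree with $P$ on the $P$-orbits of diameter at most $n$ and fix all other points. Then $P_n\to P$, by dominated convergence. Choosing a base point $x$ in each of these orbits, we can write $P_n$ as the product of the maps $P^ix\mapsto P^{1-i}x$ and $P^ix\mapsto P^{-i}x$. Both square to the identity and move points by at most $n$, so they lie in $D$.
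\end{proof}

By a \emph{finite subrelation} we mean an equivalence relation on $X$ that is contained in $R$ and has finite classes. Since $\mu$ is invariant, two functions, each integrable or nonnegative, have the same integral whenever they have the same sum over every class of a finite subrelation. We shall use this repeatedly, together with the following theorem.

\begin{theorem}[Ornstein and Weiss~\cite{OW}]\label{ow}
If $\,\Gamma$ is a countable amenable group, then $R$ is the union of an increasing sequence $R_1\subseteq R_2\subseteq\cdots$ of finite subrelations.
\end{theorem}

\begin{definition}
A \emph{Lipschitz cocycle} is a function $c:R\to\R$ such that $c(x,z)=c(x,y)+c(y,z)$ for all $x,y,z$ in a common orbit, and $|c|\leq Kd$ for some constant $K$. The least such $K$ is denoted by $\|c\|$. For $\gamma\in\Gamma$ and $T\in G$ we set
$$c_\gamma(x)=c(x,\gamma x)\qquad\text{and}\qquad\langle T,c\rangle=\int_X c(x,Tx)\,d\mu(x).$$
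\end{definition}

In this notation the cocycle identity reads $c_{\gamma\delta}=c_\delta+c_\gamma\circ\delta$. The map $T\mapsto\langle T,c\rangle$ is a homomorphism, because $c(x,TUx)=c(x,Ux)+c(Ux,TUx)$. In terms of the partition of $T$ we have
\begin{equation}\label{series}
\langle T,c\rangle=\sum_{\gamma\in\Gamma}\int_{A_\gamma}c_\gamma\,d\mu,
\end{equation}
and the terms of this series are dominated by the summable family $\|c\|\,|\gamma|\,\mu(A_\gamma)$.

\section{Approximation by periodic elements}

We now prove the formula stated in the Introduction. It will later be applied also to free actions of $\Q^n$, with $|\cdot|$ the Euclidean norm. The definitions above make sense in that setting, and the proof below covers it without change.

We start from the finite case of Kantorovich duality (e.g., see~\cite[Introduction and Chapter~1]{Villani}).

\begin{lemma}\label{kantorovich}
Let $K$ and $K'$ be finite subsets of a metric space, with $|K|=|K'|$. Then there exist a bijection $\beta:K\to K'$ and a $1$-Lipschitz function $u:K\cup K'\to\R$ such that
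$$\sum_{y\in K}d(y,\beta y)=\sum_{y\in K'}u(y)-\sum_{y\in K}u(y).$$
\end{lemma}

\begin{proposition}\label{duality}
Suppose that $\,\Gamma$ is amenable, and let $T\in G$. Then
$$\inf\{d_1(T,P) : P\in G\text{ is periodic}\}=\max\{\langle T,c\rangle : \|c\|\leq 1\}.$$
\end{proposition}

\begin{proof}
Let $P\in G$ be periodic and $\|c\|\leq 1$. The function $c(x,Px)$ sums to zero over each $P$-orbit, so $\langle P,c\rangle=0$. Hence
$$\langle T,c\rangle=\int_X c(Px,Tx)\,d\mu(x)\leq d_1(T,P).$$
It is therefore enough to find periodic elements $P_n\in G$ and a cocycle $c$ with $\|c\|\leq 1$, such that $d_1(T,P_n)\to\langle T,c\rangle$ along a subsequence.

Let $R_n$ be as in Theorem~\ref{ow}. For each $R_n$-class $K$, apply Lemma~\ref{kantorovich} to $K$ and $TK$, obtaining $\beta_K$ and $u_K$. These choices can be made in a Borel way. Indeed, once $K\cup TK$ is enumerated according to a fixed Borel linear order on $X$, there are only countably many possibilities for its metric and its two distinguished subsets, and we make one choice for each possibility. Extend $u_K$ to a $1$-Lipschitz function on the whole orbit, by
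$$u_K(z)=\min\{u_K(y)+d(y,z) : y\in K\cup TK\}.$$
For $x\in K$ and any $y$ in the orbit of $x$, define
$$P_nx=\beta_K^{-1}(Tx)\qquad\text{and}\qquad c^n(x,y)=u_K(y)-u_K(x).$$
Then $P_n$ permutes each class $K$, we have $|c^n|\leq d$, and
$$\sum_{x\in K}d(P_nx,Tx)=\sum_{y\in K}d(y,\beta_Ky)=\sum_{x\in K}c^n(x,Tx).$$
Writing $c^n_\gamma(x)=c^n(x,\gamma x)$ and integrating, we obtain
\begin{equation}\label{cost}
\int_X d(P_nx,Tx)\,d\mu(x)=\sum_{\gamma\in\Gamma}\int_{A_\gamma}c^n_\gamma\,d\mu\leq\|T\|.
\end{equation}
In particular $\|P_n\|\leq 2\|T\|$, so $P_n$ is a periodic element of $G$.

Pass to a subsequence along which, for every $\gamma\in\Gamma$, the functions $c^n_\gamma$ converge to some $c_\gamma$ in the weak$^*$ topology of $L^\infty(X)$. The inequality $|c^n_\gamma(x)|\leq d(x,\gamma x)$ persists in the limit, and so does the equality of $c^n_\gamma$ and $c^n_\delta$ on $\{x:\gamma x=\delta x\}$. Thus $c(x,\gamma x)=c_\gamma(x)$ defines a function on $R$ with $|c|\leq d$. Moreover, $c^n_{\gamma\delta}-c^n_\delta-c^n_\gamma\circ\delta$ is bounded independently of $n$, and it vanishes on the set $\{x:(x,\delta x)\in R_n\}$, whose measure tends to $1$. Hence $c$ is a cocycle. Finally, by dominated convergence, the series in~\eqref{cost} tends to the series in~\eqref{series}. That is, $d_1(T,P_n)\to\langle T,c\rangle$.
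\end{proof}

\section{The index map}

Our next task is to assemble the homomorphisms $\langle\cdot,c\rangle$ into a single map. Let $E=\{(x,y)\in R: d(x,y)=1\}$ be the set of edges of the orbit graph. We give it the finite measure
$$\nu(F)=\frac12\int_X|\{y:(x,y)\in F\}|\,d\mu(x),$$
which is invariant under reversal of edges.

\begin{definition}
A \emph{flow} is a function $f\in L^1(E,\nu)$ satisfying $f(y,x)=-f(x,y)$. It is a \emph{circulation} if $\,\sum_y f(x,y)=0$ for all $x\in X$. For a flow $f$ and a Lipschitz cocycle $c$ we set $\langle f,c\rangle=\int_E fc\,d\nu$. Let $Z$ be the Banach space of circulations, and let $B$ be the space of flows $f$ such that $\langle f,c\rangle=0$ for all $c$.
\end{definition}

Each $u\in L^\infty(X)$ has a \emph{coboundary} $\partial u(x,y)=u(y)-u(x)$, which is a Lipschitz cocycle, and
$$\langle f,\partial u\rangle=-\int_X u(x)\sum_y f(x,y)\,d\mu(x).$$
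So a flow is a circulation exactly when it annihilates all coboundaries. In particular, $B$ is a closed subspace of $Z$, and we may form the Banach space
$$H=Z/B.$$
We denote the class of $f\in Z$ by $[f]$. (For a free action, $H$ is the first reduced homology of $\Gamma$ with coefficients in $L^1(X)$, though we shall not need this description.)

\begin{lemma}\label{norm}
For all $f\in Z$ we have $\,\|[f]\|=\sup\{\langle f,c\rangle:\|c\|\leq 1\}$.
\end{lemma}

\begin{proof}
The dual of the space of flows is the space of bounded antisymmetric functions on $E$. Restriction to $E$ identifies the Lipschitz cocycles, isometrically, with those functions whose sum along every closed path is zero. They form a weak$^*$ closed subspace, which is therefore the annihilator of $B$. The claim now follows from the Hahn--Banach Theorem.
\end{proof}

Given $A\subseteq X$ and $s\in S$, let $e_{A,s}$ be the flow obtained by subtracting the indicator function of $\{(sx,x):x\in A\}$ from that of $\{(x,sx):x\in A\}$. For each $\gamma\in\Gamma$ fix a shortest expression $\gamma=s_k\cdots s_1$, and put
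$$e_{A,\gamma}=\sum_{i=1}^k e_{s_{i-1}\cdots s_1A,\,s_i}.$$
Then $\|e_{A,\gamma}\|_1\leq|\gamma|\mu(A)$ and $\langle e_{A,\gamma},c\rangle=\int_A c_\gamma\,d\mu$. For $T\in G$ we can thus define an integer-valued flow
$$f_T=\sum_{\gamma\in\Gamma}e_{A_\gamma,\gamma},$$
which satisfies $\|f_T\|_1\leq\|T\|$ and $\langle f_T,c\rangle=\langle T,c\rangle$ for all $c$. It is a circulation, since $\langle T,\partial u\rangle=0$ for all $u\in L^\infty(X)$.

\begin{definition}
The \emph{index map} $I:G\to H$ is given by $I(T)=[f_T]$.
\end{definition}

Elements of $H$ are determined by their pairings with cocycles, so $I$ is a homomorphism. It is continuous, because $\|I(T)\|\leq\|T\|$, and hence it vanishes on $D$. We equip $G/D$ with the quotient metric, in which the distance from $TD$ to the identity is $d_1(T,D)$.

\begin{proposition}\label{embedding}
Suppose that $\,\Gamma$ is amenable. Then $d_1(T,D)=\|I(T)\|$ for all $T\in G$, and $D$ is both the kernel of $I$ and the closure of the set of periodic elements. Moreover, $I$ induces an isometric isomorphism of $G/D$ onto a closed subgroup of $H$.
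\end{proposition}

\begin{proof}
Since $I$ vanishes on $D$, we have $\|I(T)\|\leq d_1(T,D)$. By Lemma~\ref{periodic}, $d_1(T,D)$ is at most the distance from $T$ to the set of periodic elements. The latter equals $\|I(T)\|$, by Proposition~\ref{duality} and Lemma~\ref{norm}. So the three quantities coincide, and it only remains to see that $I(G)$ is closed.

Any element $h$ of the closure of $I(G)$ can be written as $\sum_n I(T_n)$, with $\sum_n\|I(T_n)\|<\infty$. After multiplying each $T_n$ by a suitable element of $D$, we may assume that $\sum_n\|T_n\|<\infty$. The products $T_n\cdots T_1$ then form a Cauchy sequence in $G$, and its limit has index $h$.
\end{proof}

\section{Groups that are not virtually cyclic}

For an ergodic action of $\Z$, the image of the index map is discrete. We shall show that, among free actions of amenable groups, $I$ can fail to be onto only when $\Gamma$ is virtually cyclic. The argument takes three steps. The first realizes integer-valued circulations by means of first return maps.

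\begin{lemma}\label{realize}
Let $f$ be an integer-valued circulation. Then $[f]$ lies in the closure of $I(G)$.
\end{lemma}

\begin{proof}
Let $Y=\{(x,y,i):(x,y)\in E,\ i\in\Z,\ 1\leq i\leq f(x,y)\}$, and view $(x,y,i)$ as an arrow from $x$ to $y$. Put $\pi(x,y,i)=x$, and define a measure on $Y$ by $\lambda(W)=\int_X|W\cap\pi^{-1}(x)|\,d\mu(x)$. Then $\lambda(Y)=\|f\|_1<\infty$. We can partition $Y$ into sets $Y_1,Y_2,\dots$, on each of which $\pi$ is injective, and hence measure-preserving.

Equally many arrows begin and end at each point of $X$. So there is a bijection $U$ of $Y$ that takes each arrow to one beginning where it ends. It preserves $\lambda$, since on each piece of a countable partition of $Y$ it corresponds, under $\pi$, to an element of $S$. Also, for every Lipschitz cocycle $c$,
$$\langle f,c\rangle=\int_Y c(\pi w,\pi Uw)\,d\lambda(w).$$

Let $W_j$ be the union of the $U$-orbits that meet $Y_j$ but none of $Y_1,\dots,Y_{j-1}$. By Poincar\'e recurrence, $U$ has a first return map on $W_j\cap Y_j$. Transport this map to $\pi(W_j\cap Y_j)$, and extend it by the identity to a bijection $T_j$ of $X$. The set $W_j$ is partitioned into the orbit segments between consecutive visits to $Y_j$. Summing along these segments gives
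$$\|T_j\|\leq\lambda(W_j)\qquad\text{and}\qquad\langle T_j,c\rangle=\int_{W_j}c(\pi w,\pi Uw)\,d\lambda(w).$$
Thus $T_j\in G$, and Lemma~\ref{norm} yields $\|[f]-I(T_1\cdots T_n)\|\leq\sum_{j>n}\lambda(W_j)$, which tends to $0$.
\end{proof}

For the rest of this section we assume that $\Gamma$ is amenable and not virtually cyclic, and that the action is free. We fix relations $R_n$ as in Theorem~\ref{ow}.

\begin{lemma}\label{thin}
For every $\varepsilon>0$ there is a symmetric set $E_0\subseteq E$, with set of endpoints $X_0$, that satisfies the following conditions:
\begin{enumerate}
\item[{\rm (i)}] $\nu(E_0)<\varepsilon$;
\item[{\rm (ii)}] the distance to $X_0$ is a bounded function on $X$;
\item[{\rm (iii)}] any two points of $X_0$ in the same orbit are joined by a path in $E_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $V(r)=|\{\gamma\in\Gamma:|\gamma|\leq r\}|$. Groups of linear growth are virtually cyclic~\cite{Justin}, so we can find $r$ with $(4r+1)/V(r)<\varepsilon$. A locally finite Borel graph has a Borel maximal independent set~\cite{KST}. Hence there is a Borel set $N\subseteq X$ that is maximal among the sets whose distinct points, when in the same orbit, are more than $2r$ apart. The sets $\gamma N$ with $|\gamma|\leq r$ are disjoint, so $\mu(N)\leq 1/V(r)$. Every point is within $2r$ of $N$. Therefore the graph $\Phi$ on $N$ that joins points at distance at most $4r+1$ is connected on each orbit.

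Choose forests $\Phi_1\subseteq\Phi_2\subseteq\cdots$ such that $\Phi_n$ is a maximal subforest of $\Phi\cap R_n$, and let $\Phi_\infty$ be their union. The ends of any edge of $\Phi$ are joined by a path in some $\Phi_n$, so $\Phi_\infty$ is connected on each orbit. A finite forest has no more edges than vertices. So the degree function of each $\Phi_n$, and hence that of $\Phi_\infty$, has integral at most $2\mu(N)$. Now replace each edge of $\Phi_\infty$ by a path in $E$ of length at most $4r+1$ with the same ends, and let $E_0$ consist of the edges of these paths, in both directions. Then $\nu(E_0)\leq(4r+1)\mu(N)<\varepsilon$, and (ii) and (iii) hold by construction.
\end{proof}

For a flow $f$, let us write $E(f)=\{e\in E:f(e)\notin\Z\}$.

\begin{lemma}\label{round}
Let $f$ be a circulation, and let $\varepsilon>0$. Then there is a circulation $f'$ such that $[f']=[f]$, $\,|f'-f|<1$ everywhere, and $\nu(E(f'))<\varepsilon$.
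\end{lemma}

\begin{proof}
Take $E_0$ and $X_0$ from the previous lemma. For each $x\notin X_0$ choose a neighbor $p(x)$ that is closer to $X_0$. Let $E_1$ consist of the edges $(x,p(x))$ and their reverses, and let $E_2=E\setminus(E_0\cup E_1)$. For $x\notin X_0$, the set
$$\Delta(x)=\{y: p^k(y)=x\text{ for some }k\geq 0\}$$
is finite, by condition (ii), and $(x,p(x))$ is the only edge of $E_0\cup E_1$ that leaves it.

By condition (iii), the graph $E_0\cup E_1$ connects each orbit. So we can complete each unoriented edge $e$ of $E_2$ to a cycle $C_e$, all of whose other edges lie in $E_0\cup E_1$. Orient $e$, and regard $C_e$ as a unit flow around this cycle in the direction of $e$. Given $n$, call $e$ \emph{good} if all vertices of $C_e$ lie in one $R_n$-class.

For each $R_n$-class $K$, let $g_K=\sum f(e)C_e$, where the sum is over the good edges in $K$. This is a circulation on the finite graph induced on $K$. By the integrality theorem for network flows (e.g., see~\cite[Chapter~11]{Schrijver}), this graph carries an integer-valued circulation $h_K$ with $\lfloor g_K\rfloor\leq h_K\leq\lceil g_K\rceil$. There are finitely many candidates for $h_K$, so it can be chosen in a Borel way. Let $g$ equal $g_K-h_K$ on the edges inside each class $K$, and $0$ on all other edges. Then $|g|<1$. On $K$, any cocycle $c$ has the form $c(x,y)=u(y)-u(x)$, and so $gc$ sums to zero over the edges inside $K$. Hence $g\in B$, and $f'=f-g$ has the first two properties in the statement.

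On a good edge in $K$ we have $g_K=f$, and so $f'=h_K$ is an integer there. Also, the total flow of $f'$ out of the finite set $\Delta(x)$ is zero. Thus $f'(x,p(x))$ is an integer, provided that all edges of $E_2$ touching $\Delta(x)$ are good. Every edge of $E_2$ is good for all sufficiently large $n$. It follows that $E(f')\setminus E_0$ is contained in a set that decreases to $\emptyset$ as $n\to\infty$. Therefore $\nu(E(f'))<\varepsilon$ for large $n$.
\end{proof}

\begin{proposition}\label{onto}
Suppose that $\,\Gamma$ is amenable and not virtually cyclic, and that the action is free. Then $I(G)=H$.
\end{proposition}

\begin{proof}
Let $f_0$ be a circulation. By Lemma~\ref{round}, there are circulations $f_1,f_2,\dots$ in the class $[f_0]$ such that $|f_k-f_{k-1}|<1$ and $\nu(E(f_k))<2^{-k}$. Outside $E(f_k)\cup E(f_{k+1})$, the difference $f_{k+1}-f_k$ is an integer of absolute value less than $1$, and hence is zero. So $\|f_{k+1}-f_k\|_1\leq 2^{1-k}$ for $k\geq 1$. Consequently, the $f_k$ converge to an integer-valued circulation in the class $[f_0]$. By Lemma~\ref{realize}, this class lies in the closure of $I(G)$, and $I(G)$ is closed, by Proposition~\ref{embedding}.
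\end{proof}

\section{Nilpotent groups}

We turn to computing $H$, which is most easily done on the side of cocycles.

\begin{definition}
A Lipschitz cocycle $c$ is \emph{negligible} if $\langle f,c\rangle=0$ for all circulations $f$. Two Lipschitz cocycles are \emph{equivalent} if their difference is negligible.
\end{definition}

Coboundaries are negligible. Also, if the cocycles $c^n$ are negligible and $c^n_s\to c_s$ in the weak$^*$ topology for all $s\in S$, then $c$ is negligible. If the negligible cocycles have finite codimension among all Lipschitz cocycles, then that codimension is the dimension of $H$.

The following averaging argument is modeled on Guichardet's theorem on the reduced cohomology of nilpotent groups~\cite{Guichardet}.

\begin{proposition}\label{nilpotent}
Suppose that $\,\Gamma$ is nilpotent and that the action is free and ergodic. Then every Lipschitz cocycle $c$ is equivalent to the cocycle $(x,\gamma x)\mapsto\int_X c_\gamma\,d\mu$. Consequently $H\cong\Gamma^{\ab}\otimes\R$, and under this identification
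$$I(T)=\sum_{\gamma\in\Gamma}\mu(A_\gamma)\,\overline{\gamma},$$
where $\overline{\gamma}$ denotes the image of $\gamma$ in $\,\Gamma^{\ab}\otimes\R$.
\end{proposition}

\begin{proof}
The map $\gamma\mapsto\int_X c_\gamma\,d\mu$ is a homomorphism. After subtracting it, we may assume that every $c_\gamma$ has mean zero, and we must show that $c$ is negligible. Let $\{1\}=\Gamma_0\subseteq\Gamma_1\subseteq\cdots$ be the upper central series of $\Gamma$. Suppose that $c_z=0$ for all $z\in\Gamma_k$, as is the case for $k=0$. We shall find an equivalent cocycle, again of mean zero, that vanishes on $\Gamma_{k+1}$. The first claim then follows by induction.

Let $z\in\Gamma_{k+1}$ and $\gamma\in\Gamma$. Then $z\gamma\in\Gamma_k\gamma z$, so $c_{z\gamma}=c_{\gamma z}$. Expanding both sides gives
\begin{equation}\label{central}
c_\gamma\circ z=c_\gamma+c_z\circ\gamma-c_z.
\end{equation}
So the family $(c_\gamma\circ z)_{\gamma\in\Gamma}$ is the cocycle $c+\partial c_z$, which is equivalent to $c$. Average these cocycles over $z$ in the sets of a right F{\o}lner sequence for $\Gamma_{k+1}$, and let $c'$ be a weak$^*$ limit point of the averages. Then $c'$ is a Lipschitz cocycle of mean zero that is equivalent to $c$ and vanishes on $\Gamma_k$, and every $c'_\gamma$ is $\Gamma_{k+1}$-invariant. Applying~\eqref{central} to $c'$ shows that $c'_z$ is $\Gamma$-invariant for each $z\in\Gamma_{k+1}$. By ergodicity, $c'_z=0$.

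A nonzero homomorphism $\chi:\Gamma\to\R$ does not give a negligible cocycle, since its pairing with $\gamma\in\Gamma\subseteq G$ is $\chi(\gamma)$. Hence $H$ is the dual of $\Hom(\Gamma,\R)$. The formula for $I$ follows from~\eqref{series}.
\end{proof}

The same method applies to actions of $\R^n$. For a free measure-preserving action of $\R^n$, the groups $G$ and $D$ are defined as in Section~\ref{basics}, using the Euclidean norm. We write $\rho_T(x)\in\R^n$ for the vector that takes $x$ to $Tx$. Two results of~\cite{LMS} will be used: $D$ is again the closed subgroup generated by the involutions, and the $L^1$ full group of the restriction of the action to $\Q^n$ is dense in $G$. The case $n=1$ of the isomorphism below is due to Le Ma\^{\i}tre and Slutsky~\cite{LMS}.

\begin{corollary}\label{flows}
For every free ergodic measure-preserving action of $\,\R^n$, the map $T\mapsto\int_X\rho_T\,d\mu$ induces an isometric isomorphism of $G/D$ onto $\,\R^n$.
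\end{corollary}

\begin{proof}
Denote this map by $J$. It is a homomorphism satisfying $|J(T)|\leq\|T\|$, and it is onto, because $G$ contains $\R^n$. So it suffices to show that $d_1(T,D)\leq|J(T)|$. By density, we may assume that $T$ lies in the $L^1$ full group of $\Q^n$. This group is amenable, and it acts ergodically, being dense in $\R^n$. By Proposition~\ref{duality} and the proof of Lemma~\ref{periodic}, there is a cocycle $c$ for the action of $\Q^n$ such that $\|c\|\leq 1$ and $d_1(T,D)\leq\langle T,c\rangle$.

Now~\eqref{central} holds for all $z,\gamma\in\Q^n$, and $\int_X(c_z\circ T-c_z)\,d\mu=0$. Hence replacing each $c_\gamma$ by $c_\gamma\circ z$ changes neither $\|c\|$ nor $\langle T,c\rangle$. Averaging over $z$ as before, and passing to the limit in~\eqref{series}, we may assume that each $c_\gamma$ is a constant $\chi(\gamma)$. Then $\chi$ is additive and $|\chi(\gamma)|\leq|\gamma|$, so $\chi$ extends to a linear functional on $\R^n$ of norm at most $1$. Thus $\langle T,c\rangle=\chi(J(T))\leq|J(T)|$.
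\end{proof}

\section{Polycyclic groups}

A polycyclic group may have trivial center, so here we need a different way of recognizing negligible cocycles. We rely on two known properties of these groups. The first is Shalom's property $H_{\mathrm{FD}}$, and the second is the existence of controlled F{\o}lner sequences.

\begin{theorem}[{\rm \cite{Shalom} and \cite{CTV, Tessera}}]\label{poly.known}
Let $\Lambda$ be an infinite polycyclic group, with a fixed finite generating set.
\begin{enumerate}
\item[{\rm (i)}] If a unitary representation of $\Lambda$ has no nonzero finite-dimensional subrepresentation, then each of its $1$-cocycles is a pointwise limit of coboundaries.
\item[{\rm (ii)}] There are a constant $C$, numbers $r_n\to\infty$, and nonempty sets $F_n\subseteq\Lambda$ of elements of length at most $r_n$, such that $|F_ns\,\triangle\,F_n|\leq C|F_n|/r_n$ for all generators $s$.
\end{enumerate}
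\end{theorem}

Property (ii) passes to any group $\Gamma$ that contains $\Lambda$ with finite index: replace $F_n$ by $F_nQ$, where $Q$ is a set of right coset representatives, and rescale $r_n$ and $C$.

Let us call a Lipschitz cocycle $c$ \emph{sublinear} if $\max\{\|c_\gamma\|_1:|\gamma|\leq r\}=o(r)$. The next proof uses the averaging procedure of~\cite{CTV}. The additional point is that the resulting approximations stay uniformly bounded.

\begin{lemma}\label{sublinear}
If $\,\Gamma$ is virtually polycyclic, then every sublinear Lipschitz cocycle is negligible.
\end{lemma}

\begin{proof}
Let $c$ be such a cocycle, and take sets $F_n\subseteq\Gamma$ as in (ii). Put $u_n=|F_n|^{-1}\sum_{\gamma\in F_n}c_\gamma$. For $s\in S$, the cocycle identity gives
$$(c+\partial u_n)_s=c_s+u_n\circ s-u_n=\frac{1}{|F_n|}\Big(\sum_{\gamma\in F_ns}c_\gamma-\sum_{\gamma\in F_n}c_\gamma\Big).$$
After cancellation, at most $C|F_n|/r_n$ terms remain on the right, each with $|\gamma|\leq r_n+1$. So these functions are uniformly bounded, since $c$ is Lipschitz, and they tend to $0$ in $L^1(X)$, since $c$ is sublinear. They therefore tend to $0$ in the weak$^*$ topology. Hence $c$ is a weak$^*$ limit of coboundaries.
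\end{proof}

\begin{lemma}\label{finitely.many}
Let $\Lambda$ be a polycyclic group whose commutator subgroup $N$ is nilpotent. Then, up to equivalence, only finitely many finite-dimensional irreducible unitary representations $\sigma$ of $\Lambda$ satisfy $H^1(\Lambda,\sigma)\neq 0$.
\end{lemma}

\begin{proof}
A finite-dimensional unitary representation of a nilpotent group has trivial first cohomology if it has no nonzero invariant vector~\cite{Guichardet}. We combine this with the inflation-restriction sequence. If $\sigma$ is nontrivial on $N$, then it has no nonzero $N$-invariant vector, by irreducibility. So $H^1(N,\sigma)=0$, and hence $H^1(\Lambda,\sigma)=0$. Otherwise $\sigma$ is a character of $\Lambda/N$. If this character is nontrivial, then $H^1(\Lambda/N,\sigma)=0$, and so $H^1(\Lambda,\sigma)$ embeds in the space of homomorphisms $\varphi:N\to\C$ satisfying $\varphi(\gamma z\gamma^{-1})=\sigma(\gamma)\varphi(z)$ for all $\gamma\in\Lambda$ and $z\in N$. Since $N$ is finitely generated, $\Hom(N,\C)$ is finite-dimensional. Thus only finitely many characters admit a nonzero $\varphi$.
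\end{proof}

\begin{proposition}\label{polycyclic}
Suppose that $\,\Gamma$ is virtually polycyclic and that the action is ergodic. Then $H$ is finite-dimensional.
\end{proposition}

\begin{proof}
By a theorem of Mal'cev (e.g., see~\cite[Chapter~2]{Segal}), $\Gamma$ has a polycyclic subgroup $\Lambda$ of finite index whose commutator subgroup is nilpotent. Write the representation of $\Lambda$ on $L^2(X,\C)$ as an orthogonal sum of finite-dimensional irreducible representations and one representation with no nonzero finite-dimensional subrepresentation. In an ergodic action, an irreducible representation of finite dimension $m$ occurs at most $m$ times. As $\Lambda$ has at most $[\Gamma:\Lambda]$ ergodic components, each irreducible representation occurs only finitely often in our sum. So, by Lemma~\ref{finitely.many}, the irreducible summands with nonzero first cohomology span a finite-dimensional space $W$.

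For a Lipschitz cocycle $c$, the map $\gamma\mapsto c_{\gamma^{-1}}$ is a $1$-cocycle of $\Lambda$ with values in $L^2(X,\C)$. Those $c$ for which its projection to $W$ vanishes form a subspace of finite codimension, because $\Lambda$ is finitely generated. It suffices to show that every such $c$ is negligible.

By Theorem~\ref{poly.known}(i) and the choice of $W$, each component of the $1$-cocycle is a limit of coboundaries, and hence so is the $1$-cocycle itself. Given $\varepsilon>0$, we can therefore find $u\in L^2(X,\C)$ such that $\|c_s-(u\circ s-u)\|_2\leq\varepsilon$ for all $s$ in a fixed finite symmetric generating set of $\Lambda$. If $\gamma\in\Lambda$ is a product of $k$ of these generators, then
$$\|c_\gamma\|_1\leq\|c_\gamma\|_2\leq k\varepsilon+2\|u\|_2.$$
So $c$ is sublinear on $\Lambda$. Since $\Lambda$ has finite index, and $\|c_{\gamma q}\|_1\leq\|c_\gamma\|_1+\|c_q\|_1$ for all $\gamma,q\in\Gamma$, it is sublinear on $\Gamma$ as well. Now apply Lemma~\ref{sublinear}.
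\end{proof}

\section{Wreath products and free groups}

We next give examples where $G/D$ is not topologically finitely generated. They rest on the following observation, which does not require amenability.

\begin{lemma}\label{span}
If $G/D$ is topologically finitely generated, then $I(G)$ spans a finite-dimensional subspace of $H$.
\end{lemma}

\begin{proof}
The index map is continuous and factors through $G/D$. So $I(G)$ lies in the closure of the span of finitely many vectors, and this span is already closed.
\end{proof}

Write $\Z\wr\Z=\langle a,t\rangle$, with the defining relations stating that the conjugates $t^iat^{-i}$ commute with one another. Let this group act on $Y=\{0,1\}^{\Z}$, with $t$ acting as the shift and $a$ acting trivially. Powers of $\{0,1\}$ will always carry the uniform product measure.

\begin{proposition}\label{wreath}
Let $\,\Gamma=\Z\wr\Z$ act diagonally on $X=Y\times\{0,1\}^\Gamma$. Then $G/D$ is not topologically finitely generated.
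\end{proposition}

\begin{proof}
Let $\varphi\in L^\infty(Y)$. The formulas $t(y,r)=(ty,r)$ and $a(y,r)=(y,r+\varphi(y))$ respect the defining relations, and so give an action of $\Gamma$ on $Y\times\R$. Writing $\gamma(y,r)=(\gamma y,r+c_\gamma(y))$, and viewing each $c_\gamma$ as a function on $X$, we obtain a Lipschitz cocycle $c$ with $c_a=\varphi$.

For $A\subseteq Y$, let $T_A\in G$ agree with $a$ on the $a$-invariant set $A\times\{0,1\}^\Gamma$ and fix all other points. Then $\langle T_A,c\rangle=\int_A\varphi$. Since $\varphi$ is arbitrary, disjoint sets $A_1,A_2,\dots$ of positive measure give linearly independent vectors $I(T_{A_1}),I(T_{A_2}),\dots$. The conclusion follows from Lemma~\ref{span}.
\end{proof}

For free groups the Bernoulli shift itself is an example.

\begin{proposition}\label{free}
Let $\,\Gamma$ be a free group of finite rank at least $2$, acting on $X=\{0,1\}^\Gamma$ by shifts. Then $G/D$ is not topologically finitely generated.
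\end{proposition}

\begin{proof}
The topological group $G$ does not depend on $S$, so we may take $S$ to consist of a basis and its inverses. The orbit graphs are then trees, and every bounded antisymmetric function on $E$ extends to a Lipschitz cocycle. Hence $B=0$ and $I(T)=f_T$. We shall find elements $T\in G$ for which $\|f_T\|_1$ is positive but arbitrarily small. This will suffice. Indeed, $f_T$ is integer-valued, so its support has measure at most $\|f_T\|_1$. But the unit sphere of a finite-dimensional subspace of $L^1(E,\nu)$ is uniformly integrable, and so cannot contain functions with arbitrarily small supports. Thus Lemma~\ref{span} applies.

The representation of $\Gamma$ on the functions of mean zero in $L^2(X)$ is a multiple of the regular representation. As $\Gamma$ is not amenable, there is $\kappa>1$ such that $\mu(A\cup SA)\geq\kappa\mu(A)$ whenever $\mu(A)\leq 1/2$. If two sets of equal measure are more than $2r$ apart, then one of their $r$-neighborhoods has measure at most $1/2$, and so both sets have measure at most $\kappa^{-r}$.

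Fix $a\in S$ and a large integer $L$. By Rokhlin's Lemma, there is a set $A$ of measure $L^{-2}$ such that $A,aA,\dots,a^LA$ are disjoint. We match $a^LA$ with $A$ as follows. List the elements $\gamma\in\Gamma$ in order of nondecreasing length. At the step corresponding to $\gamma$, match $x\in a^LA$ with $\gamma x$ whenever $\gamma x\in A$ and both points are still unmatched. Once all $\gamma$ of length at most $2r$ have been used, the unmatched parts of the two sets have equal measure and are more than $2r$ apart. So in the limit we obtain a bijection $\beta:a^LA\to A$, and
$$\int_{a^LA}d(x,\beta x)\,d\mu(x)\leq 2\sum_{r\geq 0}\min\{L^{-2},\kappa^{-r}\}\leq\frac{C\log L}{L^2},$$
where $C$ depends only on $\kappa$.

Let $T$ equal $a^L$ on $A$, $\beta$ on $a^LA$, and the identity elsewhere. Then $T\in G$ and $\|f_T-e_{A,a^L}\|_1\leq CL^{-2}\log L$. The paths that make up $e_{A,a^L}$ are disjoint, so $\|e_{A,a^L}\|_1=L\mu(A)=1/L$. Hence $0<\|f_T\|_1<2/L$ for all large $L$.
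\end{proof}

\section{Main result}

We can now collect the results of the preceding sections. Parts (3) and (4) below answer \cite[Question~8.7]{LM2}.

\begin{theorem}\label{main}
Let $\,\Gamma$ be a finitely generated group that acts with infinite orbits on a standard probability space, preserving the measure. Let $G$ be the $L^1$ full group of the action, $D$ the closure of its commutator subgroup, and $I:G\to H$ the index map.
\begin{enumerate}
\item[$(1)$] If $\,\Gamma$ is amenable, then $D$ is both the kernel of $I$ and the closure of the set of periodic elements, and $I$ induces an isometric isomorphism of $G/D$ onto a closed subgroup of the Banach space $H$.
\item[$(2)$] If $\,\Gamma$ is amenable and not virtually cyclic, and the action is free, then $G/D\cong H$. If, in addition, $\Gamma$ is nilpotent and the action is ergodic, then $G/D\cong\Gamma^{\ab}\otimes\R$.
\item[$(3)$] If $\,\Gamma$ is virtually polycyclic and the action is ergodic, whether free or not, then $G/D$ is topologically finitely generated.
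\item[$(4)$] If $\,\Gamma$ is $\,\Z\wr\Z$ or a nonabelian free group, then it has a free weakly mixing action for which $D$ is topologically finitely generated, while $G/D$ and $G$ are not.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (1) is Proposition~\ref{embedding}, and (2) then follows from Propositions~\ref{onto} and~\ref{nilpotent}. In the situation of (3), part (1) and Proposition~\ref{polycyclic} identify $G/D$ with a closed subgroup of a finite-dimensional real vector space. So $G/D\cong\R^k\times\Z^l$ for some $k$ and $l$, and this group is topologically finitely generated. For (4), take the actions in Propositions~\ref{wreath} and~\ref{free}. They are free and weakly mixing, and they have generating partitions with four and two parts, respectively. Hence $D$ is topologically finitely generated, by Theorem~\ref{known}.
\end{proof}

By part (4), the entropy criterion of Theorem~\ref{known} cannot be extended from $D$ to $G$ in general. It does extend in the polycyclic case.

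\begin{corollary}
The $L^1$ full group of a free ergodic action of an infinite virtually polycyclic group is topologically finitely generated if and only if the action has finite Rokhlin entropy.
\end{corollary}

\begin{proof}
If the entropy is finite, then $D$ and $G/D$ are topologically finitely generated, by Theorems~\ref{known} and~\ref{main}, and hence so is $G$.

For the converse we follow the approach of~\cite{LM1, LM2}. Suppose that $T_1,\dots,T_k$ generate a dense subgroup of $G$. The partition of each $T_i$ has finite Shannon entropy, because $\sum_\gamma|\gamma|\mu(A_\gamma)<\infty$ and $\Gamma$ grows at most exponentially. Let $\mathcal{A}$ be the $\Gamma$-invariant $\sigma$-algebra generated by these partitions. The elements of $G$ whose partitions lie in $\mathcal{A}$ form a closed subgroup, which must then be all of $G$. Take $\gamma\in\Gamma$ of infinite order. Any set $A$ disjoint from $\gamma A$ is a member of the partition of the involution that exchanges $A$ and $\gamma A$ by means of $\gamma^{\pm1}$, and so $A\in\mathcal{A}$. Every measurable set is a countable union of such sets. Hence the common refinement of our $k$ partitions, which has finite entropy, is generating.
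\end{proof}

Finally, Theorem~\ref{main} yields a classification of closed normal subgroups.

\begin{corollary}
Suppose that $\,\Gamma$ is amenable and not virtually cyclic, and that the action is free and ergodic. Then $M\mapsto I^{-1}(M)$ is a bijection from the closed subgroups of $H$ to the nontrivial closed normal subgroups of $G$.
\end{corollary}

\begin{proof}
By Theorem~\ref{main}, it suffices to show that a closed normal subgroup $N\neq\{1\}$ contains $D$. Take $T\in N\setminus\{1\}$, and a set $A$ of positive measure that is disjoint from $TA$. By recurrence, there are $\gamma\in\Gamma$ and a set $A'$ of positive measure such that $A'$ and $\gamma A'$ are disjoint subsets of $A$. The involution exchanging these two sets by means of $\gamma^{\pm1}$ does not commute with $T$, so its commutator with $T$ is a nontrivial element of $N\cap D$. Since $D$ is topologically simple, it follows that $D\subseteq N$.
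\end{proof}

\end{document}
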